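\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,mathrsfs,esint,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\dd}{\mathsf{d}}

\begin{document}
\title[A short proof for degenerate parabolic equations]{A short proof of weighted Sobolev estimates for nondivergence form degenerate parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35K65, 35K20, 35B45, 35B50}
\keywords{Degenerate parabolic equations; nondivergence form; Muckenhoupt weights; partially VMO coefficients; maximum principle}

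\begin{abstract}
We give a short proof of the theorem of Dong, Phan, and Tran on nondivergence form parabolic equations in the upper half space whose diffusion degenerates like $x_d^\alpha$, $\alpha\in(0,2)$. It covers their full range of exponents, mixed norms, Muckenhoupt weights, and partially VMO coefficients. On each Whitney cube we use the known estimate for uniformly parabolic equations. The resulting error is controlled by one boundary Lipschitz bound, which comes from a barrier and is applied to tangential mollifications of the solution. No result on degenerate equations is quoted.
\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Settings}
Fix $\alpha\in(0,2)$, $\nu\in(0,1)$, and $T\in(-\infty,\infty]$. Put $\bR^d_+=\{x=(x',x_d):x_d>0\}$ and $\Omega_T=(-\infty,T)\times\bR^d_+$, and write $z=(t,x)=(z',x_d)$. This paper concerns the problem
\begin{equation}\label{eq:main}
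\begin{cases}
a_0(z)u_t+\lambda c_0(z)u-\mu(x_d)a_{ij}(z)D_{ij}u=\mu(x_d)f&\text{in }\Omega_T,\\
u=0&\text{on }\{x_d=0\},
\end{cases}
\end{equation}
where $\lambda>0$ and the coefficients are measurable, with
\begin{equation}\label{eq:coef}
a_0,\ c_0,\ x_d^{-\alpha}\mu(x_d)\in[\nu,\nu^{-1}],\qquad a_{ij}\xi_i\xi_j\ge\nu|\xi|^2,\qquad |a_{ij}|\le\nu^{-1}.
\end{equation}
Dong, Phan, and Tran \cite[Theorem 2.2]{DPT} solved \eqref{eq:main} in weighted mixed-norm Sobolev spaces. Our purpose is to give a simpler proof of their theorem, which is stated below as Theorem \ref{thm:main}. Its model case reads as follows.

\begin{theorem}\label{thm:demo}
Let $\lambda>0$, $p\in(1,\infty)$, $p(\alpha-1)_+-1<\gamma<2p-1$, and let $\|\cdot\|$ be the norm of $L_p(\Omega_T,x_d^\gamma dz)$. If $\|f\|<\infty$, then the Dirichlet problem for $u_t+\lambda u-x_d^\alpha\Delta u=x_d^\alpha f$ has a unique strong solution, and
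\[
\|x_d^{-\alpha}u_t\|+\lambda\|x_d^{-\alpha}u\|+\|D^2u\|\le N(d,\alpha,p,\gamma)\|f\|.
\]
If $\gamma>\alpha p/2-1$, the same bound holds for $\lambda^{1/2}\|x_d^{-\alpha/2}Du\|$.
\end{theorem}

\subsection{Relevant literature}
The only proof of Theorem \ref{thm:main} that we know of is the one in \cite{DPT}. It starts from the weighted $L_p$ theory and the boundary estimates for degenerate divergence form equations in \cite{DPTdiv}. From these it derives H\"older and mean oscillation estimates for derivatives of solutions, and then applies a Fefferman--Stein theorem for a filtration adapted to the degeneracy. A partition of unity in time and several approximation arguments for existence complete that proof. Model operators with power weights have been treated by semigroup methods; see \cite{MNS,Negro}.

For uniformly parabolic equations, partially VMO coefficients go back to Kim and Krylov \cite{KK}, and the estimates with Muckenhoupt weights are due to Dong and Kim \cite{DK}. We take the latter as known.

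Reducing a weighted estimate to a lower-order one by localizing at the scale $x_d$ is an idea of Krylov \cite{Kr}. It is used in \cite{DPT} for coefficients depending only on $x_d$ and $p-1<\gamma<2p-1$. Dong and Ryu \cite{DR} combine it with \cite{DK} when $\alpha=2$, where there is no boundary condition. Whitney decompositions have also been combined with pointwise boundary estimates to obtain $W^2_p$ bounds in $C^{1,\alpha}$ domains; see \cite{LLZ} and, recently, \cite{DL}. Our scheme is closest to these works. The freezing of coefficients, and the use of the equations satisfied by tangential derivatives, are as in \cite{KK,DPT}. We also use Agmon's device of an extra variable \cite{Ag}.

\subsection{Main ideas and approaches}
Let $U=(x_d^{-\alpha}u_t,\lambda x_d^{-\alpha}u,D^2u)$. On a Whitney cube $C$ the equation is uniformly parabolic. We apply the known estimate to $u$ minus a mollification of $u$. Up to a small error, this bounds $U$ on $C$ by $f$ and a \emph{smooth average} of $U$.

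To bound the smooth average, we freeze the coefficients on a boundary box $R$ times larger than $C$, and mollify in $(t,x')$. The right-hand side of the mollified equation, and each of its tangential derivatives, is then dominated by a function of $x_d$ alone. So the maximum principle applies. It bounds the smooth average by the data and by a maximal function of $U$ evaluated on the Whitney cube $\hat C$ lying $R$ times higher than $C$.

The constant in this last bound is not small, but it is independent of $R$. Smallness comes from the weight: all the cubes $C$ with the same $\hat C$ together carry only a fraction $O(R^{-\theta})$ of the weight of $\hat C$. One absorption finishes the estimate.

Thus we need no divergence form theory, H\"older estimates, adapted sharp functions, or localization in time, and we solve no auxiliary problem to get the a priori bound. The gradient estimate is a pointwise interpolation inequality. Existence follows from one more use of the maximum principle.

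\subsection*{Organization of the paper}
Section \ref{sec:2} contains the statement of the theorem, and Section \ref{sec:3} the quoted facts and two calculus lemmas. The boundary estimate is proved in Section \ref{sec:4}, and the theorem in Section \ref{sec:5}.

\section{Function spaces, parabolic cylinders, and main results}\label{sec:2}

\subsection{Function spaces}
Let $p,q\in(1,\infty)$, $\gamma_1>-1$, and $\mu_1(dx)=x_d^{\gamma_1}dx$. A weight $\omega_1$ belongs to $A_p(\bR^d_+,\mu_1)$ if
\[
[\omega_1]_{A_p(\bR^d_+,\mu_1)}=\sup_B\Big(\fint_B\omega_1\,d\mu_1\Big)\Big(\fint_B\omega_1^{-1/(p-1)}d\mu_1\Big)^{p-1}<\infty,
\]
where $B$ runs over the sets $B_r(x)\cap\bR^d_+$ with $x_d\ge0$. The class $A_q(\bR)$ is the usual one. Given $\omega_0(t)$, $\omega_1(x)$, and a number $\beta_0$, let $X$ be the space with norm
\[
\|f\|_X=\bigg(\int_{-\infty}^T\Big(\int_{\bR^d_+}|x_d^{\alpha-\beta_0}f|^p\omega_1\,d\mu_1\Big)^{q/p}\omega_0\,dt\bigg)^{1/q}.
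\]
In the notation of \cite{DPT}, $X=L_{q,p}(\Omega_T,x_d^{p(\alpha-\beta_0)}\omega\,d\mu_1)$ with $\omega=\omega_0\omega_1$.

Let $\sD$ consist of the restrictions to $\Omega_T$ of functions in $C_0^\infty(\bR^{d+1})$ that vanish on $\{x_d=0\}$. Let $\sW$ be the closure of $\sD$ in the space of functions with finite norm
\[
\|x_d^{-\alpha}u\|_X+\|x_d^{-\alpha}u_t\|_X+\|D^2u\|_X.
\]
A \emph{strong solution} of \eqref{eq:main} is a function $u\in\sW$ satisfying the equation almost everywhere.

\subsection{Parabolic cylinders}
For $z_0=(t_0,x_0)\in\overline{\Omega_T}$ and $\rho>0$, the cylinders of \cite{DPT} are
\[
Q_\rho^+(z_0)=(t_0-\rho^{2-\alpha},t_0)\times\big(B_r(x_0)\cap\bR^d_+\big),\qquad r=\max\{\rho,x_{0d}\}^{\alpha/2}\rho^{1-\alpha/2}.
\]
We also use the boxes
\[
P_R'=(-R^{2-\alpha},0]\times(-R,R)^{d-1},\qquad P_R=P_R'\times(0,R).
\]

\subsection{Main results}
\begin{assumption}[$\rho_0,\gamma_1,\delta$]\label{ass}
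For each $z_0\in\overline{\Omega_T}$ and $\rho\in(0,\rho_0)$ there are functions $[a_{ij}]$, $[a_0]$, $[c_0]$ of $x_d$ alone, satisfying \eqref{eq:coef}, such that
\[
\max_{i,j}\fint_{Q_\rho^+(z_0)}\big(|a_{ij}-[a_{ij}]|+|a_0-[a_0]|+|c_0-[c_0]|\big)\,d\mu_1dt<\delta.
\]
\end{assumption}

\begin{theorem}\label{thm:main}
Let $p,q,K\in(1,\infty)$, $\beta_0\in(\alpha-1,\min\{1,\alpha\}]$, and $\gamma_1\in(\beta_0-\alpha,\beta_0-\alpha+1]$. There are positive constants $\delta,\lambda_0,N$, depending only on $d,\nu,p,q,K,\alpha,\beta_0,\gamma_1$, with the following property. Assume \eqref{eq:coef}, $a_{dd}\equiv1$, Assumption \ref{ass} $(\rho_0,\gamma_1,\delta)$ for some $\rho_0>0$, and
\[
[\omega_0]_{A_q(\bR)}\le K,\qquad[\omega_1]_{A_p(\bR^d_+,\mu_1)}\le K.
\]
Then for all $\lambda\ge\lambda_0\rho_0^{\alpha-2}$ and $f\in X$, problem \eqref{eq:main} has a unique strong solution, and
\begin{equation}\label{eq:est1}
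\|x_d^{-\alpha}u_t\|_X+\lambda\|x_d^{-\alpha}u\|_X+\|D^2u\|_X\le N\|f\|_X.
\end{equation}
If $\beta_0\le\alpha/2$, then in addition
\begin{equation}\label{eq:est2}
\lambda^{1/2}\|x_d^{-\alpha/2}Du\|_X\le N\|f\|_X.
\end{equation}
\end{theorem}

Theorem \ref{thm:demo} is the case $q=p$, $\omega_0=1$, $\gamma_1=\beta_0-\alpha+1$, and $\omega_1=x_d^{\gamma-\gamma_1-p(\alpha-\beta_0)}$, with $\beta_0=\min\{1,\alpha\}$ or $\beta_0=\alpha/2$. Indeed, this $\omega_1$ is in $A_p(\bR^d_+,\mu_1)$ exactly when $p(\alpha-\beta_0)-1<\gamma<2p-1$, and $\rho_0$ is arbitrary.

\begin{remark}
The arXiv version of \cite{DPT} defines the solution space using smooth functions that vanish \emph{near} $\{x_d=0\}$. Call that closure $\sW_0\subset\sW$. By Theorem \ref{thm:main}, \eqref{eq:main} is solvable in $\sW_0$ for every $f$ if and only if $\sW_0=\sW$, and then the two statements coincide. Equality can fail. In Theorem \ref{thm:demo} with $\gamma<p-1$, the trace of $D_du$ on $\{x_d=0\}$ depends continuously on $u$, and it vanishes on $\sW_0$ but not on $\sD$. So ``near'' has to be read as ``on'', in agreement with the example in \cite[Remark 2.5]{DPT}.
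\end{remark}

\section{Preliminaries}\label{sec:3}

\subsection{Notation and scaling}
Multiplying $a_0$ and $c_0$ by $x_d^\alpha/\mu$, and adjusting $\nu$ and $\delta$, we may assume that $\mu=x_d^\alpha$. We may also assume that $(a_{ij})$ is symmetric. The equation becomes $Lu=f$, where
\begin{equation}\label{eq:L}
Lu=x_d^{-\alpha}(a_0u_t+\lambda c_0u)-a_{ij}D_{ij}u,\qquad a_{dd}=1.
\end{equation}
We write
\[
U=U[u]=(x_d^{-\alpha}u_t,\ \lambda x_d^{-\alpha}u,\ D^2u),\qquad\kappa=\alpha-\beta_0,\qquad\kappa_0=(\alpha-1)_+.
\]
The hypotheses on $\beta_0$ and $\gamma_1$ give
\begin{equation}\label{eq:kappa}
\kappa_0\le\kappa<1,\qquad-1<\gamma_1\le1-\kappa.
\end{equation}
For $u\in\sD$ we have $|U|\le\mathrm{const}\cdot x_d^{-\kappa_0}$, so $x_d^\kappa U$ is bounded and has bounded support.

Our hypotheses, including the bounds on the weights, are preserved by translations in $(t,x')$ and by the scaling
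\begin{equation}\label{eq:scale}
u\mapsto h^{-2}u(h^{2-\alpha}t,hx),\qquad\lambda\mapsto h^{2-\alpha}\lambda,\qquad\rho_0\mapsto\rho_0/h.
\end{equation}
Under this scaling $U$ and $f$ are simply composed with the dilation, and $\lambda\rho_0^{2-\alpha}$ is unchanged.

\subsection{Maximal functions and weights}
Functions on $\Omega_T$ are extended by zero for $t\ge T$ in the definitions
\[
Mg(t,x)=\sup_{B\ni x}\fint_B|g(t,\cdot)|\,d\mu_1,\qquad\cM g(t,x)=\sup_{I\ni t,\,B\ni x}\fint_I\fint_B|g|\,d\mu_1ds.
\]
Here $I$ is a closed interval and $B\subset\overline{\bR^d_+}$ is a closed cube with sides parallel to the axes. Let $[\omega_0]_{A_p(\bR)},[\omega_1]_{A_p(\bR^d_+,\mu_1)}\le K$, and put $\sigma=\omega_1\mu_1$. We use the following standard facts (see \cite[Chapter I]{ST}), with constants depending only on $d,p,\gamma_1,K$.

\begin{enumerate}
\item[(W1)] $M$ is bounded on $L_p(\sigma)$. For some $p_0\in(1,p)$, the map $g\mapsto(\cM|g|^{p_0})^{1/p_0}$ is bounded on $L_p(\omega_0\,d\sigma dt)$. Indeed, both weights are in $A_{p/p_0}$ for $p_0$ close to $1$, and $\cM$ is dominated by $M$ followed by the maximal operator in $t$.
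\item[(W2)] The measures $\omega_0\,dt$ and $\sigma$ are doubling. For some $\theta>0$, we have $\sigma(E)\le N(\mu_1(E)/\mu_1(B))^\theta\sigma(B)$ whenever $E$ is a measurable subset of a cube $B$.
\end{enumerate}
We also use Rubio de Francia's extrapolation theorem, in the form of \cite[Theorem 2.5]{DK}.
\begin{enumerate}
\item[(W3)] There is $K'=K'(p,q,K)$ such that, if $\|g_1\|_{L_p(\bR,\tilde\omega)}\le N_0\|g_2\|_{L_p(\bR,\tilde\omega)}$ whenever $[\tilde\omega]_{A_p}\le K'$, then $\|g_1\|_{L_q(\bR,\omega_0)}\le4N_0\|g_2\|_{L_q(\bR,\omega_0)}$ whenever $[\omega_0]_{A_q}\le K$.
\end{enumerate}

\subsection{Uniformly parabolic equations}
Let $n\ge d$, and let $(b_{ij})$ be a measurable symmetric $n\times n$ matrix with eigenvalues in $[\nu,\nu^{-1}]$.

\begin{theorem}[{\cite[Theorem 6.3]{DK}}]\label{thm:DK}
Let $[\omega_0]_{A_p(\bR)},[\omega]_{A_p(\bR^n)}\le K$. There are $\delta_0,N>0$, depending only on $n,\nu,p,K$, such that the following holds. Suppose that on each cylinder $Q=(t_0-r^2,t_0)\times B_r(x_0)$ with $t_0\le T$ and $r\le r_0$ there are functions $\bar b_{ij}(x_d)$ with $\fint_Q|b_{ij}-\bar b_{ij}|\le\delta_0$. Then for $v\in C_0^\infty(\bR^{n+1})$,
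\[
\|v_t\|+\|D^2v\|\le N\|v_t-b_{ij}D_{ij}v\|+Nr_0^{-2}\|v\|,
\]
where the norms are those of $L_p((-\infty,T)\times\bR^n,\omega_0\omega\,dxdt)$.
\end{theorem}

This is the cited estimate with a fixed value of its parameter $\lambda$, rescaled from $r_0=1$. Finite $T$ reduces to $T=\infty$ in the usual way: reflect the coefficients in $t=T$, cut off the right-hand side there, and use solvability \cite[Section 8]{DK} and uniqueness for the Cauchy problem. It is used for finite $T$ in \cite[Lemma 3.1]{DR} as well.

We need two classical facts about continuous functions $v\in W^{1,2}_{\infty}$ with $v_t-b_{ij}D_{ij}v+cv\le0$ a.e., where $c\ge0$; see \cite[Theorems 7.1 and 7.36]{Lie}. The first is the maximum principle in bounded cylinders. The second is the local maximum principle: if the inequality holds in $Q=(-1,0]\times B_1$, then
\begin{equation}\label{eq:lmp}
v(0,0)\le N(n,\nu)\int_Qv_+\,dz.
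\end{equation}
The constant does not depend on $c$, because smooth convex approximations of $v_+$ that vanish where $v\le0$ are subsolutions with $c=0$.

\subsection{Two pointwise inequalities}
Let $C_0=(0,1)^{d-1}\times(1,2)$. For a cube $C$, we denote by $sC$ the concentric cube with $s$ times the side length. Thus $2C_0$ lies in the strip $x_d\in J$, where
\[
J=(1/2,5/2).
\]
Fix $\phi=\phi^0(t)\prod_i\phi^1(x_i)$, where $\phi^0\in C_0^\infty(0,1)$ and $\phi^1\in C_0^\infty(-1,1)$ have integral one and $\phi^1$ is even. For any kernel $\chi$, put $\chi_s=s^{-d-2}\chi(t/s^2,x/s)$. Let $u^{(\eta)}=\phi_\eta*u$.

\begin{lemma}\label{lem:moll}
For $u\in\sD$ and $0<\eta\le1/4$,
\[
|u-u^{(\eta)}|+|Du-Du^{(\eta)}|\le N\eta\,\cM(x_d^\kappa U)\quad\text{in }(-\infty,T)\times\tfrac32C_0.
\]
\end{lemma}
\begin{proof}
Put $\chi^0=2t\phi$. Since $\phi^1$ is even, $x_i\phi=D_i\chi^i$ with $\chi^i\in C_0^\infty((0,1)\times(-1,1)^d)$. Then $\partial_s\phi_s=-s(\partial_t\chi^0_s+\sum_iD_{ii}\chi^i_s)$, and therefore
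\[
u-u^{(\eta)}=\int_0^\eta s\Big(\chi^0_s*u_t+\sum_i\chi^i_s*D_{ii}u\Big)ds.
\]
Only points of $(-\infty,T)\times2C_0$ are involved, so each convolution is at most $N\cM(x_d^\kappa U)$. Differentiating a kernel in $x$ costs a factor $1/s$.
\end{proof}

\begin{lemma}\label{lem:grad}
If $\alpha/2\le\kappa<1$ and $u\in\sD$, then $\lambda^{1/2}x_d^{\kappa-\alpha/2}|Du|\le NM(x_d^\kappa U)$.
\end{lemma}
\begin{proof}
By \eqref{eq:scale}, assume $\lambda=1$. Fix $(t,x)$ and let $m=M(x_d^\kappa U)(t,x)$. Take $\chi\in C_0^\infty((-1,1)^{d-1}\times(1,2))$ with integral one, and set $A(s)=\int\chi(y)Du(t,x+sy)\,dy$. The points $x+sy$ here have height comparable to $x_d+s$. They lie in a cube of side $2s$ that contains $x$ and has $\mu_1$-measure comparable to $s^d(x_d+s)^{\gamma_1}$. Hence, integrating by parts for the second bound,
\[
|A'(s)|\le N(x_d+s)^{-\kappa}m,\qquad|A(s)|\le Ns^{-1}(x_d+s)^{\alpha-\kappa}m.
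\]
Now $Du(t,x)=A(r)-\int_0^rA'(s)\,ds$. If $x_d\ge1$, take $r=x_d^{\alpha/2}$ to get $|Du|\le Nx_d^{\alpha/2-\kappa}m$. If $x_d<1$, take $r=1$ to get $|Du|\le Nm\le Nx_d^{\alpha/2-\kappa}m$.
\end{proof}

\section{Equations with coefficients depending only on the \texorpdfstring{$x_d$}{xd} variable}\label{sec:4}

\subsection{A boundary Lipschitz estimate}
The first lemma holds for any operator \eqref{eq:L} with measurable coefficients satisfying \eqref{eq:coef}.

\begin{lemma}\label{lem:lip}
Let $w$ be smooth on $\overline{P_R}$ and vanish on $\{x_d=0\}$. Suppose that $|Lw|\le H(x_d)$ a.e., where $H$ is locally bounded on $(0,R]$. Then in $P_{R/2}$,
\[
|w(z)|\le\frac{Nx_d}{R^2}\fint_{P_R}|w(s,y)|\,y_d\,dyds+\int_0^RyH(y)\,dy,\qquad N=N(d,\nu,\alpha).
\]
\end{lemma}
\begin{proof}
By scaling, assume $R=1$. We may assume that the last integral is finite, and it suffices to bound $w$ from above. The function $\varphi(x_d)=\int_0^1\min\{x_d,y\}H(y)\,dy$ satisfies $0\le\varphi\le\int_0^1yH\,dy$ and $-\varphi''=H$. So $v=w-\varphi$ satisfies $Lv\le0$ and $v\le|w|$. Put $k=d+4$ and
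\begin{gather*}
\dd(z)=\min\{(1+t)^{1/(2-\alpha)},1-|x_1|,\dots,1-|x_d|\},\\
S=\sup_{P_1}\dd^kv_+/x_d<\infty,\qquad I=\int_{P_1}v_+x_d\,dz.
\end{gather*}
It is enough to prove $S\le NI$.

Fix $z_0\in P_1$ and let $r=\dd(z_0)/2$. The set
\[
\Gamma=\{t_0-r^{2-\alpha}\le t\le t_0,\ \max_i|x_i-x_{0i}|\le r,\ x_d>0\}
\]
lies in $P_1$, and $\dd\ge r/N$ on it. With $s=\min\{x_{0d},r\}/2$, the cylinder $(t_0-s^2x_{0d}^{-\alpha},t_0]\times B_s(x_0)$ lies in $\Gamma$. After this cylinder is mapped onto the unit one, the equation is uniformly parabolic. So \eqref{eq:lmp} gives $v(z_0)\le Ns^{-d-3}I$. As $z_0$ was arbitrary,
\begin{equation}\label{eq:int}
v/x_d\le N\min\{x_d,\dd\}^{-k}I\quad\text{in }P_1.
\end{equation}

Now let $\varepsilon\in(0,1)$ and suppose that $x_{0d}<\varepsilon r$. On $P_1'\times(0,\varepsilon)$ consider
\[
\tilde v(t,x)=r^{-1}v(t_0+r^{2-\alpha}t,\ x_0'+rx',\ rx_d).
\]
It is a subsolution for an operator $\tilde L$ of the form \eqref{eq:L}, and it involves only values of $v$ in $\Gamma$. By the definition of $S$ and by \eqref{eq:int},
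\[
\tilde v\le Ax_d\ \text{ everywhere},\qquad\tilde v\le Bx_d\ \text{ on }\{x_d=\varepsilon\},
\]
where $A=Nr^{-k}S$ and $B=N(\varepsilon r)^{-k}I$. Take the barrier
\[
\Psi=Bx_d+Ax_d(|x'|^2-t)+N_0A\big(\varepsilon^{1-\kappa_0}x_d-x_d^{2-\kappa_0}\big).
\]
Its three terms are nonnegative. Since $a_{dd}=1$ and $x_d^{1-\alpha}\le x_d^{-\kappa_0}$, we have
\[
\tilde L\Psi\ge A\big(N_0(2-\kappa_0)(1-\kappa_0)-N\big)x_d^{-\kappa_0}\ge0
\]
for a suitable $N_0=N_0(d,\nu,\alpha)$. Also $\Psi\ge\tilde v$ on the parabolic boundary. The maximum principle, applied in $\{x_d>\varepsilon'\}$ with $\varepsilon'\to0$, gives $\tilde v\le\Psi$. At $t=0$, $x'=0$, this yields
\[
v(z_0)/x_{0d}\le B+N_0\varepsilon^{1-\kappa_0}A.
\]
Using \eqref{eq:int} at the points with $x_{0d}\ge\varepsilon r$, we conclude that $S\le N\varepsilon^{1-\kappa_0}S+N\varepsilon^{-k}I$. Choose $\varepsilon$ small.
\end{proof}

\subsection{Estimates of tangential averages}
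Let $L_0$ be an operator \eqref{eq:L} whose coefficients depend only on $x_d$ and satisfy \eqref{eq:coef}. Fix $R_0=R_0(\alpha)\ge10$ so that $P'_{R/2}+P_1'\subset P_R'$ for $R\ge R_0$. Given a smooth function $\psi$ with compact support in the interior of $P_1'$, write
\[
\bar h(z',x_d)=\int\psi(\zeta)h(z'+\zeta,x_d)\,d\zeta.
\]

\begin{lemma}\label{lem:key}
Let $R\ge R_0$ and $\varepsilon\in(0,1)$. Let $u$ be smooth on $\overline{P_R}$ and vanish on $\{x_d=0\}$. Put $g=L_0u$ and
\[
E=R^{\kappa_0-1}\fint_{P_R}|U|\,x_d\,dz+(1+\lambda)\int_{P_R}|g|\,x_d\,dz.
\]
Then, with $N=N(d,\nu,\alpha,\psi)$,
\[
\int_J|\bar U(0,x_d)|\,dx_d\le N\varepsilon\int_{P_1'\times J}|U|\,dz+N\varepsilon^{-1}E.
\]
\end{lemma}
\begin{proof}
We first check that for $j<d$,
\begin{equation}\label{eq:poin}
\int_{P_R}|D_ju|\,x_d\,dz\le NR\int_{P_R}|D^2u|\,x_d\,dz.
\end{equation}
For this, scale to $R=1$ and fix $t$. Take $\chi\in C_0^\infty((-1,1)^{d-1})$ with integral one. The boundary condition gives $u=x_dD_du-\int_0^{x_d}yD_{dd}u(x',y)\,dy$. Hence
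\[
\int\chi D_ju\,dx'=x_d\int\chi D_{dj}u\,dx'+\int D_j\chi\int_0^{x_d}yD_{dd}u(x',y)\,dydx'.
\]
The $L_1(0,1)$ norm in $x_d$ of the right-hand side is at most $N\int|D^2u|\,x_d\,dx$. The Poincar\'e inequality in $x'$, for each $x_d$, now gives \eqref{eq:poin}.

Let $w$ be one of the functions $\bar u_t$, $\lambda\bar u$, $D_j\bar u$ with $j<d$. It vanishes on $\{x_d=0\}$, and $L_0w$ equals $\bar g_t$, $\lambda\bar g$, or $D_j\bar g$. Placing the derivative on $\psi$, we get
\[
|L_0w|\le H(x_d):=N(1+\lambda)\int_{P_R'}|g(z',x_d)|\,dz'\quad\text{in }P_{R/2}.
\]
By \eqref{eq:poin} and the bound $|u_t|+\lambda|u|\le2R^\alpha|U|$,
\[
\fint_{P_{R/2}}|w|\,x_d\,dz\le NR^{\max\{\alpha,1\}}\fint_{P_R}|U|\,x_d\,dz.
\]
Since $\max\{\alpha,1\}-2=\kappa_0-1$, Lemma \ref{lem:lip} gives $|w|\le NE$ on $\{0\}\times J$. The same holds with $D_i\psi$, $i<d$, in place of $\psi$. Thus
\[
|\bar u_t|+\lambda|\bar u|+|D_{x'}\bar u|+|D_{x'}^2\bar u|\le NE\quad\text{on }\{0\}\times J.
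\]

For the mixed derivatives, apply the inequality
\[
\|h'\|_{L_1(J)}\le N\varepsilon\|h''\|_{L_1(J)}+N\varepsilon^{-1}\|h\|_{L_1(J)}
\]
to $h=D_j\bar u(0,\cdot)$. Placing $D_j$ on $\psi$ shows that $\|h''\|_{L_1(J)}\le N\int_{P_1'\times J}|U|\,dz$. Finally, $L_0\bar u=\bar g$ expresses $D_{dd}\bar u$ through the quantities already estimated and $\bar g$, and $\int_J|\bar g(0,x_d)|\,dx_d\le NE$.
\end{proof}

\section{Equations with partially VMO coefficients}\label{sec:5}

Until the proof of Theorem \ref{thm:main}, we take $q=p$ and keep the other hypotheses of that theorem. For $A\subset\bR^d_+$ we write
\[
\|g\|_A^p=\int_{-\infty}^T\int_A|g|^p\,d\sigma\,\omega_0\,dt,\qquad\sigma=\omega_1\mu_1.
\]
The first lemma is Theorem \ref{thm:DK}, localized to one cube.

\begin{lemma}\label{lem:local}
If $\delta$ is small enough, then for all $\lambda>0$ and $v\in C_0^\infty(\bR^{d+1})$,
\[
\|U[v]\|_{C_0}\le N\big\||Lv|+|Dv|+(1+\rho_0^{\alpha-2})|v|\big\|_{\frac32C_0}.
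\]
\end{lemma}
\begin{proof}
Extend $\omega_1|_{2C_0}$ to $\bR^d$ by repeated even reflection in the faces. A cube of side at most $2$ folds, with multiplicity at most $2^d$, into a subcube of $2C_0$ of the same size. Averages over larger cubes are comparable with those over $2C_0$. Since $\mu_1$ is comparable to Lebesgue measure on $2C_0$, the extension has $A_p(\bR^d)$ constant at most $N$. We regard it as a weight on $\bR^{d+1}$, independent of an extra variable $y=x_{d+1}$.

For $x_d\in J$ put
\[
b_{ij}=x_d^\alpha a_{ij}/a_0,\qquad b_{i,d+1}=b_{d+1,i}=0\quad(i,j\le d),\qquad b_{d+1,d+1}=c_0/a_0,
\]
and let $(b_{ij})$ be the identity for $x_d\notin J$. Let $r_0=N^{-1}\min\{1,\rho_0^{1-\alpha/2}\}$. A standard cylinder of radius $r\le r_0$ that meets $\{x_d\in J\}$ projects into some $Q_\rho^+(z_0)$ of comparable measure, with $\rho^{1-\alpha/2}$ comparable to $r$ and $\rho<\rho_0$. So Theorem \ref{thm:DK} applies with $n=d+1$ if $\delta$ is small.

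Suppose first that $v$ vanishes for $x\notin\frac32C_0$. Fix $\chi\in C_0^\infty(\bR)$ equal to $1$ on $(0,1)$. Apply Theorem \ref{thm:DK} to the real and imaginary parts of $\tilde v=v\chi(y)e^{i\sqrt\lambda y}$. We have
\[
|\tilde v_t-b_{ij}D_{ij}\tilde v|\le N|Lv|+N(1+\sqrt\lambda)|v|,
\]
and $|D_{yy}\tilde v|=\lambda|v|$ for $y\in(0,1)$. Therefore
\[
\|U[v]\|_{\frac32C_0}\le N\|Lv\|_{\frac32C_0}+N(r_0^{-2}+\sqrt\lambda)\|v\|_{\frac32C_0}.
\]
Young's inequality removes the term with $\sqrt\lambda$. For general $v$, apply the result to $\zeta v$, where $\zeta\in C_0^\infty(\frac32C_0)$ equals $1$ on $C_0$.
\end{proof}

\begin{proposition}\label{prop:apriori}
If $\delta$ is small enough and $\lambda_0$ is large enough, then for $\lambda\ge\lambda_0\rho_0^{\alpha-2}$ and $u\in\sD$,
\[
\|x_d^\kappa U\|_{\bR^d_+}\le N\|x_d^\kappa Lu\|_{\bR^d_+}.
\]
\end{proposition}
\begin{proof}
Let $f=Lu$. With $p_0$ from (W1), put
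\[
F=\cM(x_d^\kappa f),\qquad G=(\cM|x_d^\kappa U|^{p_0})^{1/p_0}.
\]
We shall choose, in this order, small numbers $\eta,\varepsilon\in(0,1/4]$, a large power of two $R\ge R_0$, and $\delta$. We set
\[
\lambda_0=\eta^{-2}(2\sqrt dR)^{2-\alpha}.
\]
Constants $N$ are independent of these choices. The constants $N_1$, $N_2$, $N_3$ may depend on $\eta$, on $(\eta,\varepsilon)$, and on $(\eta,\varepsilon,R)$, respectively.

Tile $\bR^d_+$ by the Whitney cubes $C=h(C_0+(l,0))$, where $h\in2^{\bZ}$ and $l\in\bZ^{d-1}$. Let $\hat C$ be the Whitney cube of side $Rh$ lying above $C$. We claim that
\begin{equation}\label{eq:cube}
\begin{split}
\|x_d^\kappa U\|_C\le{}&N_3\|F\|_{2C}+\big(N\eta+N_1\varepsilon+N_3\delta^{1-1/p_0}\big)\|G\|_{2C}\\
&+N_2\Big(\frac{\sigma(C)}{\sigma(\hat C)}\Big)^{1/p}\|G\|_{\hat C}.
\end{split}
\end{equation}
This inequality is invariant under \eqref{eq:scale} and translations in $x'$. So we may assume that $C=C_0$, and $\lambda$, $\rho_0$ now denote the rescaled parameters. Note that $|x_d^\kappa f|\le F$ and $|x_d^\kappa U|\le G$ a.e.

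\smallskip\noindent\emph{Case 1: $\lambda\ge\eta^{-2}$.}
On $(-\infty,T)\times\frac32C_0$ we have
\[
(1+\rho_0^{\alpha-2})|u|\le N(\lambda^{-1}+\lambda_0^{-1})G\le N\eta G,\qquad|Du^{(\eta)}|\le N\eta^{-1}\lambda^{-1}G\le N\eta G.
\]
By Lemma \ref{lem:moll}, $|Du|\le N\eta G$ there as well. Lemma \ref{lem:local} with $v=u$ gives \eqref{eq:cube}.

\smallskip\noindent\emph{Case 2: $\lambda<\eta^{-2}$.}
Now $\rho_0>2\sqrt dR$. Lemma \ref{lem:local} with $v=u-u^{(\eta)}$, together with Lemma \ref{lem:moll}, gives
\begin{equation}\label{eq:case2}
\|U\|_{C_0}\le N\big\|F+\eta G+|U[u^{(\eta)}]|\big\|_{\frac32C_0}.
\end{equation}
Fix $z_0\in(-\infty,T)\times\frac32C_0$ and translate so that $z_0'=0$. The mollifier is a product, so
\[
|U[u^{(\eta)}](z_0)|\le N_1\int_J|\bar U(0,x_d)|\,dx_d,
\]
where the bar is taken with $\psi=\eta^{-d-1}\phi^0(-t/\eta^2)\prod_{i<d}\phi^1(x_i/\eta)$.

Let $L_0$ be obtained from $L$ by averaging $a_0,c_0,a_{ij}$ over $P_R'$ for each $x_d$. This preserves \eqref{eq:coef} and $a_{dd}=1$. Let $b$ be the sum of the absolute differences between the coefficients of $L$ and those of $L_0$. Then $b\le N$ and $|L_0u|\le|f|+b|U|$. Up to a null set, $P_R$ lies in $Q^+_{\sqrt dR}(0)$, which has comparable measure. On each slice, the $L_1$ distance of a function to its average is at most twice its distance to any constant. So Assumption \ref{ass} gives $\fint_{P_R}b\,d\mu_1dt\le N\delta$.

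Since $\kappa+\gamma_1\le1$, every function $g$ satisfies
\[
\fint_{P_R}|g|\,x_d\,dz\le NR^{1-\kappa}\fint_{P_R}|x_d^\kappa g|\,d\mu_1dt.
\]
The cube $[-2R,2R]^{d-1}\times[0,4R]$ contains $x_0$, $\hat C$, and the spatial section of $P_R$. Using $\kappa\ge\kappa_0$ and H\"older's inequality, we obtain
\begin{align*}
R^{\kappa_0-1}\fint_{P_R}|U|\,x_d\,dz&\le N\inf_{\hat C}G(t_0,\cdot),\\
(1+\lambda)\int_{P_R}|L_0u|\,x_d\,dz&\le N_3\big(F+\delta^{1-1/p_0}G\big)(z_0).
\end{align*}
Also $\int_{P_1'\times J}|U|\,dz\le NG(z_0)$. Lemma \ref{lem:key} therefore yields
\[
|U[u^{(\eta)}](z_0)|\le N_3F(z_0)+\big(N_1\varepsilon+N_3\delta^{1-1/p_0}\big)G(z_0)+N_2\inf_{\hat C}G(t_0,\cdot).
\]
Insert this in \eqref{eq:case2}, and use
\[
\sigma(\tfrac32C_0)\inf_{\hat C}G(t,\cdot)^p\le N\frac{\sigma(C_0)}{\sigma(\hat C)}\int_{\hat C}G(t,\cdot)^p\,d\sigma.
\]
This proves \eqref{eq:cube}.

\smallskip
It remains to sum over the cubes. Fix a Whitney cube $D=D'\times(Rh,2Rh)$. The cubes $C$ with $\hat C=D$ tile $D'\times(h,2h)$. This set occupies at most the fraction $(2/R)^{1+\gamma_1}$ of the $\mu_1$-measure of the cube $D'\times(0,Rh)$, which is adjacent to $D$. By (W2),
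\[
\sum_{C:\,\hat C=D}\sigma(C)\le NR^{-\theta(1+\gamma_1)}\sigma(D).
\]
The cubes $2C$ have bounded overlap. Summing the $p$th powers of \eqref{eq:cube} and using (W1), we get
\begin{align*}
\|x_d^\kappa U\|_{\bR^d_+}\le{}&N_3\|x_d^\kappa f\|_{\bR^d_+}\\
&+\big(N\eta+N_1\varepsilon+N_2R^{-\theta(1+\gamma_1)/p}+N_3\delta^{1-1/p_0}\big)\|x_d^\kappa U\|_{\bR^d_+}.
\end{align*}
Choose $\eta,\varepsilon,R,\delta$ in turn so that each term in the parentheses is at most $1/8$. The left-hand side is finite, so the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: the estimates.}
Take $\delta$ and $\lambda_0$ from Proposition \ref{prop:apriori}, with $\max\{K,K'\}$ in place of $K$. For $u\in\sD$, apply (W3) to the functions
\[
\mathbf 1_{t<T}\|x_d^\kappa U(t,\cdot)\|_{L_p(\sigma)}\quad\text{and}\quad\mathbf 1_{t<T}\|x_d^\kappa Lu(t,\cdot)\|_{L_p(\sigma)}.
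\]
This gives \eqref{eq:est1}. If $\beta_0\le\alpha/2$, then $\kappa\ge\alpha/2$, and \eqref{eq:est2} follows from Lemma \ref{lem:grad} and the boundedness of $M$ on $L_p(\sigma)$. Both estimates extend to $\sW$ by density. In particular, solutions are unique.

\smallskip\noindent\emph{Step 2: existence.}
Let $L_*=x_d^{-\alpha}(\partial_t+\lambda)-\Delta$. The operators $\tau L+(1-\tau)L_*$, $\tau\in[0,1]$, are bounded from $\sW$ to $X$ and all satisfy our hypotheses. By the method of continuity, it suffices to show that $L_*$ is onto. Its range is closed by Step 1, so we show that it is dense.

Suppose that a functional in $X^*$ annihilates $L_*\sD$. Represent it as $g\mapsto\int_{\Omega_T}hg\,dz$, and extend $h$ by zero for $t\ge T$. Then
\begin{equation}\label{eq:dual}
\int_{\bR\times\bR^d_+}hL_*u\,dz=0\quad\text{for all }u\in C_0^\infty(\bR^{d+1})\text{ vanishing on }\{x_d=0\}.
\end{equation}
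Since the weights are doubling, $\int_{|z|<R}|h|x_d^{-\kappa}dz$ grows at most polynomially in $R$.

It suffices to show that every mollification of $h$ in $(t,x')$ is zero, so we replace $h$ by such a mollification. Then \eqref{eq:dual} still holds. Thus $h$ solves
\[
D_{dd}h=k:=x_d^{-\alpha}(\lambda h-h_t)-\Delta_{x'}h,
\]
and it is smooth for $x_d>0$. Because $1-\alpha\ge-\kappa$, there are constants $A_0$ and $m$ such that
\begin{equation}\label{eq:growth}
\int_0^R\sup_{|z'|\le R}\big(|h|+x_d|k|\big)\,dx_d\le A_0R^m\quad\text{for }R\ge1.
\end{equation}
Testing \eqref{eq:dual} with products $\chi(z')\varphi(x_d)$, we find that for each $z'$,
\[
\int_0^\infty h\varphi''\,dx_d=\int_0^\infty k\varphi\,dx_d\quad\text{whenever }\varphi\in C_0^\infty(\bR),\ \varphi(0)=0.
\]
Hence $h+\int_0^R\min\{x_d,y\}k(z',y)\,dy$ is affine in $x_d\in(0,R)$. Its constant term is zero, because $\varphi'(0)$ is arbitrary. That is,
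\[
h(z',x_d)=c_R(z')x_d-\int_0^R\min\{x_d,y\}k(z',y)\,dy,\qquad0<x_d<R.
\]
Integrating over $(0,R)$ and using \eqref{eq:growth} gives $|c_R(z')|\le4A_0R^{m-1}$ for $|z'|\le R$. So $h$ grows at most polynomially, and $h\to0$ locally uniformly as $x_d\to0$.

Take $\Psi=(A+|z|^2)^n$, with $n$ so large that $h/\Psi\to0$ at infinity. Since $\alpha<2$ and $\lambda>0$, we have $|\Psi_t|+x_d^\alpha|\Delta\Psi|<\lambda\Psi$ when $A$ is large. For $\varepsilon>0$, the function $v=\pm h-\varepsilon\Psi$ then satisfies
\[
-v_t+\lambda v-x_d^\alpha\Delta v<0,
\]
so it has no positive interior maximum. It is negative on $\{x_d=0\}$ and near infinity, and hence $v\le0$. Letting $\varepsilon\to0$ gives $h=0$. The theorem is proved.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ag} S. Agmon, \emph{On the eigenfunctions and on the eigenvalues of general elliptic boundary value problems}, Comm. Pure Appl. Math. 15 (1962), 119--147.

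\bibitem{DK} H. Dong and D. Kim, \emph{On $L_p$-estimates for elliptic and parabolic equations with $A_p$ weights}, Trans. Amer. Math. Soc. 370 (2018), 5081--5130; arXiv:1603.07844.

\bibitem{DPTdiv} H. Dong, T. Phan, and H. V. Tran, \emph{Degenerate linear parabolic equations in divergence form on the upper half space}, arXiv:2107.08033.

\bibitem{DPT} H. Dong, T. Phan, and H. V. Tran, \emph{Nondivergence form degenerate linear parabolic equations on the upper half space}, arXiv:2306.11567.

\bibitem{DR} H. Dong and J. Ryu, \emph{On nondivergence form linear parabolic and elliptic equations with degenerate coefficients}, arXiv:2509.02286.

\bibitem{DL} J. Dong and X. Li, \emph{Boundary regularity for fully nonlinear singular elliptic equations}, arXiv:2609.34238.

\bibitem{KK} D. Kim and N. V. Krylov, \emph{Parabolic equations with measurable coefficients}, Potential Anal. 26 (2007), 345--361.

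\bibitem{Kr} N. V. Krylov, \emph{Weighted Sobolev spaces and Laplace's equation and the heat equations in a half space}, Comm. Partial Differential Equations 24 (1999), 1611--1653.

\bibitem{LLZ} D. Li, X. Li, and K. Zhang, \emph{$W^{2,p}$ estimates for elliptic equations on $C^{1,\alpha}$ domains}, arXiv preprint.

\bibitem{Lie} G. M. Lieberman, \emph{Second Order Parabolic Differential Equations}, World Scientific, 1996.

\bibitem{MNS} G. Metafune, L. Negro, and C. Spina, \emph{A unified approach to degenerate problems in the half-space}, arXiv:2201.05573.

\bibitem{Negro} L. Negro, \emph{Singular parabolic operators in the half-space with boundary degeneracy: Dirichlet and oblique derivative boundary conditions}, arXiv:2405.09540.

\bibitem{ST} J.-O. Str\"omberg and A. Torchinsky, \emph{Weighted Hardy Spaces}, Lecture Notes in Math. 1381, Springer, 1989.

\end{thebibliography}
\end{document}
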